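# Prescribing the Chern forms of a holomorphic vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a holomorphic vector bundle of rank at least $n$ on a compact complex $n$-fold. We prove that every real top-degree form with the correct integral is the $n$-th Chern form of a Hermitian metric on $E$. No positivity, stability or Kähler assumption is needed. On Kähler manifolds we also determine, up to a factor polynomial in $n$, the rank needed to prescribe any given set of Chern forms simultaneously. For the total Chern form this rank is $2^{n+O(\log n)}$. On a general compact complex manifold, the total Chern form can be prescribed on all bundles of large rank if and only if the manifold admits a pluriclosed metric.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$, and let $E$ be a holomorphic vector bundle of rank $r$ on $X$. For a Hermitian metric $h$ on $E$ with Chern curvature $\Theta_h$, put
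$$R_h=\tfrac{i}{2\pi}\Theta_h,\qquad \det(1+tR_h)=\sum_k t^kc_k(h),\qquad dd^c=\tfrac{i}{2\pi}\partial\bar\partial .$$
Bott and Chern [BC] showed that $c_k(h)$ is independent of $h$ modulo $dd^c$ of real $(k-1,k-1)$-forms. Call the elements of this coset *representatives* of $c_k(E)$. If $X$ is Kähler, they are all the closed real $(k,k)$-forms in the de Rham class.

The inverse problem of Chern–Weil theory asks which representatives are Chern forms. It is posed explicitly, for Chern character forms, in [P2, P3]. For $k=1$ it is solved by a conformal change of metric.

**Previous results.** For $k\ge2$, the results I know are of three kinds.

* Pingali and Takhtajan [PT] proved that every $dd^c$-exact real $(k,k)$-form is a difference of Chern character forms of two metrics on some trivial bundle. This solves the problem for *virtual* bundles; see also [P5].
* Datta [D1, D2] prescribed Pontryagin and Chern character forms using *arbitrary smooth connections* on bundles of large rank.
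* For a fixed holomorphic bundle, Pingali [P1–P4] treated top-degree forms by conformal changes and symmetry reduction. Conformal changes lead to generalised Monge–Ampère equations (see also [DP]), which extend Yau's equation [Y]. Their solution requires positivity assumptions on the bundle and on the prescribed form.

Our first theorem solves the problem for $c_n$ completely.

**Theorem A.** *Suppose $r\ge n$. A smooth real $(n,n)$-form $\eta$ equals $c_n(h)$ for some smooth Hermitian metric $h$ on $E$ if and only if $\int_X\eta=\int_Xc_n(E)$.*

The rank assumption is sharp, since $c_n(h)=0$ when $r<n$. Here are two consequences.

* **Converse of the Gauss–Bonnet–Chern theorem for Hermitian metrics.** Every real top form with integral $\chi(X)$ is the top Chern form of a Hermitian metric on $X$.
* **Ample bundles.** Every ample bundle of rank at least $n$ has a metric with $c_n(h)>0$ everywhere, because $\int c_n(E)>0$ by [BG]. This cannot be obtained through Griffiths positivity: ampleness does not imply Griffiths positivity [DX], and Griffiths positivity does not imply $c_n(h)>0$ [Du].

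For $D\subset\{1,\dots,n\}$, say that $E$ *realizes* $D$ if every tuple of representatives $(\eta_k)_{k\in D}$ equals $(c_k(h))_{k\in D}$ for a single smooth metric $h$. A *pluriclosed metric* is a positive $(1,1)$-form $\omega_X$ with $dd^c\omega_X=0$. Kähler manifolds and all compact complex surfaces have one.

**Theorem B.** *Let $n\ge2$ and let $D$ be nonempty.*

1. *If $r^2<\sum_{k\in D}\binom{n-1}{k-1}^2$, the tuples $(c_k(h))_{k\in D}$ are nowhere dense among tuples of representatives, in the $C^\infty$ topology.*
2. *Suppose that $2\notin D$ or that $X$ has a pluriclosed metric. If $r\ge 6n^4\sum_{k\in D}\binom n{k-1}$, then $E$ realizes $D$. For $D=\{1,2\}$, rank $r\ge2n+1$ suffices.*
3. *If a trivial bundle of any rank realizes $\{1,2\}$, then $X$ has a pluriclosed metric.*

The bounds on $r$ in (1) and (2) differ by a factor of at most $6n^6$. Taking $D=\{1,\dots,n\}$ gives the statements on the total Chern form in the abstract. By (1), the analogue of Theorem A fails for $c_k(TX)$ on every $X$ when $3\le k\le n-2$. I do not determine the exact critical rank, nor the cases $k=2$ and $k=n-1$ for $TX$ when $n\ge3$.

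**Methods.** For Theorem A we follow the general plan of Nash's embedding theorem [N]: decompose the error into primitive pieces and add them by fast oscillations. As in Günther's version [Gü], each step is solved to high order and then corrected. The new ingredient is a smooth, non-holomorphic hyperplane subbundle of $E$. Tilting it in phase with the oscillation keeps the equation uniformly elliptic although the curvature is unbounded.

For Theorem B(2) we degenerate the metric along a smooth splitting of $E$, which makes the problem algebraic in the limit. This was suggested by the formula in [PT] for the Chern forms of certain non-diagonal metrics.

## 2. Preliminaries

Write $e_k$ for the $k$-th elementary symmetric function of a matrix, so that $c_k(h)=e_k(R_h)$. If $u$ is $h$-self-adjoint, $he^{-u}$ denotes the metric $h(e^{-u}\cdot,\cdot)$. For an invariant polynomial $P$, with derivatives $P',P''$, the variation formula of [BC] is
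$$\partial_tP(R_{h_t})=dd^c\,P'(R_{h_t})(v),\qquad v=-h_t^{-1}\partial_th_t. \tag{1}$$

The case $n=1$ of Theorem A is the Poisson equation, so assume $n\ge2$. A real $(n-1,n-1)$-form $T$ defines a Hermitian form $\zeta\mapsto T\wedge i\zeta\wedge\bar\zeta$ on $(1,0)$-covectors. Positivity of $T$ refers to this Hermitian form. We use four standard facts.

* **(F1)** If $T_1\ge0$ and $T_0$ is positive on the kernel of $T_1$, then $T_0+\Lambda T_1>0$ for large $\Lambda$, uniformly in compact families.
* **(F2)** On a ball, every real $dd^c$-closed $(n-1,n-1)$-form has the form $\partial b+\bar\partial\bar b$.
* **(F3)** $X$ carries a positive $dd^c$-closed $(n-1,n-1)$-form [Ga].
* **(F4)** A positive definite Hermitian form is the sum of a basis of the space of Hermitian forms consisting of semipositive forms of rank one. (Take any such basis and change coordinates.)

**Lemma 1.** *Let $T_\varepsilon$, $0<\varepsilon\le1$, be uniformly positive forms with $\|T_\varepsilon\|_{C^m}=O(\varepsilon^{-m})$ for all $m\ge0$. Then $\mathcal Lv=dd^c(vT_\varepsilon)$ has a right inverse from $C^{j,1/2}$ top forms of integral zero to $C^{j+2,1/2}$ functions. Its norm is $O(\varepsilon^{-\mu})$, where $\mu$ depends only on $n$ and $j$.*

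*Proof.* In holomorphic coordinates, the adjoint $\mathcal L^*\psi=T_\varepsilon\wedge dd^c\psi$ is uniformly elliptic and has no lower-order terms. Apply the weak Harnack inequality [GT, Theorem 9.22] along chains of balls to $\psi-\min\psi$ and to $\max\psi-\psi$. Adding the two bounds gives
$$\operatorname{osc}\psi\le C\|\mathcal L^*\psi\|_{L^{2n}},$$
with $C$ independent of $\varepsilon$. If $\int g=0$, then $|\int g\psi|\le C\|g\|_{L^1}\|\mathcal L^*\psi\|_{L^{2n}}$. By the Hahn–Banach theorem, $\mathcal Lv=g$ has a weak solution with $\|v\|_{L^1}\le C\|g\|_{L^1}$.

On balls of radius $\varepsilon$, rescaled to unit size, the coefficients are bounded in every $C^m$. Interior estimates therefore give the asserted bound. The solution of least $L^2$ norm depends linearly on $g$ and obeys a bound of the same kind. ∎

### Admissible pairs

Until the end of Section 5, $r\ge n$ and $P=e_n$. Let $Q\subset E$ be a smooth subbundle of rank $q=r-1$. Let $M=M(h,Q)$ be the orthogonal compression of $R_h$ to $Q$. It is a section of $\Lambda^{1,1}_{\mathbb R}\otimes\operatorname{Herm}(Q)$. Let $\Pi$ be the orthogonal projection onto $Q^\perp$. Expanding the determinant gives
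$$e_n\begin{pmatrix}M&b\\ b^*&d\end{pmatrix}=e_n(M)+d\,e_{n-1}(M)-e_{n-1}'(M)(bb^*). \tag{2}$$
In particular, $P'(R_h)(\Pi)=e_{n-1}(M)$.

Let $\mathcal O$ be the open set of tensors $M$ with $e_{n-1}(M)>0$. Let $\mathcal P$ be the interior of the convex cone spanned by the tensors $i\zeta\wedge\bar\zeta\otimes ff^*$. By (F4), $\mathcal P$ contains $\omega\otimes I$ for every positive $(1,1)$-form $\omega$. By the Cauchy–Binet formula, $e_{n-1}$ is monotone on this cone. Hence $\mathcal P\subset\mathcal O$.

Call $h$ *elliptic* at a point if $P'(R_h)(A)>0$ there for some self-adjoint $A$. Fix a finite, possibly empty, disjoint union $B$ of closed coordinate balls. Fix also a set $N$, which is either $\emptyset$ or $\operatorname{int}B$. (We need $N\neq\emptyset$ only when $n=r=2$.)

A pair $(h,Q)$, with $Q$ defined over $X\setminus\operatorname{int}B$, is *admissible* if:

* $M(h,Q)$ is homotopic through sections of $\mathcal O$ to a section of $\mathcal P$;
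* $h$ is elliptic on $B\setminus N$.

An admissible metric is elliptic outside $N$. A partition of unity then gives a global self-adjoint $A$, and a form $T^\sharp$ compactly supported in $N$, such that
$$T:=P'(R_h)(A)+T^\sharp>0\quad\text{on }X. \tag{3}$$

A real $(n-1,n-1)$-form $G$ *can be added* to $(h,Q)$ if, for every $j$ and every $\delta>0$, there are an admissible pair $(h',Q')$ and a real form $G'$ compactly supported in $N$ with
$$c_n(h')+dd^cG'=c_n(h)+dd^cG,\qquad \|h'-h\|_{C^j(B)}+\|G'\|_{C^j}<\delta. \tag{4}$$

## 3. Oscillations

Let $U\subset X\setminus B$ be a ball with holomorphic coordinates $z$, and let $K\subset U$ be compact. Put
$$s=z_1+\bar z_1,\qquad \nu=dd^c|z_1|^2,\qquad \omega=dd^c|z|^2 .$$
A *primitive form* is a form $a^2\nu\wedge\omega^{n-2}$, for some such ball and coordinates, with $0\le a\in C_c^\infty(U)$. The aim of this section is to show that primitive forms can be added.

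### 3.1 Formal and exact solutions

Let $\theta\in\mathbb R/2\pi\mathbb Z$. Dots denote $\theta$-derivatives, and $\operatorname{av}$ denotes the mean over $\theta$. A quantity is *regular* if it is a smooth function of $(x,\theta,\varepsilon)$ up to $\varepsilon=0$ and is independent of $\theta$ for $x\notin K$. We evaluate such quantities at $\theta=s/\varepsilon$, so $d$ acts on them as $d_x+\varepsilon^{-1}ds\,\partial_\theta$. In the expansions below, $O(\varepsilon^l)$ means $\varepsilon^l$ times a regular quantity.

Fix an admissible pair $(h,Q)$, and $A,T^\sharp$ as in (3). For a metric $g$ near $h$, let $\mathbf e$ be the $g$-unit normal to $Q$ over $U$, obtained by Gram–Schmidt from a fixed frame. Thus $\Pi=\mathbf e\mathbf e^*$. Suppose we are given $f(x,\theta)\in Q_x$, vanishing for $x\notin K$. We allow $f$ to depend smoothly on the 2-jet of $g$ at $x$. Put
$$F=f\mathbf e^*+\mathbf ef^*+c\,\Pi,$$
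where the real function $c$ is determined by
$$\nu\wedge P'(R_g)(F)=0. \tag{5}$$
This is possible because $\nu\wedge e_{n-1}(M)>0$.

For $p\in\{1,2\}$ and a regular real function $\varphi$ vanishing off $K$, set
$$u=\varepsilon^pF+\varepsilon^2\varphi\,\Pi,\qquad H=ge^{-u}.$$
Let $\nabla'$ be the $(1,0)$-part of the Chern connection of $g$. Then $\Theta_H=\Theta_g+\bar\partial(e^u\nabla'e^{-u})$. After conjugation by the isometry $e^{-u/2}:(E,H)\to(E,g)$, the second term becomes
$$-\bar\partial\nabla'u-\tfrac12[\bar\partial u,\nabla'u]+(\text{terms at least cubic in }u\text{, with two derivatives}).$$
The leading part of the commutator is a multiple of $[\dot F,\dot F]=0$. Hence
$$e^{-u/2}R_He^{u/2}=R_g+\varepsilon^{p-2}\nu\ddot F+\varepsilon^{p-1}\Xi+\nu\ddot\varphi\,\Pi+O(\varepsilon), \tag{6}$$
where
$$\Xi=\tfrac i{2\pi}\big(dz_1\wedge\bar\partial_x\dot F+\nabla_x'\dot F\wedge d\bar z_1\big).$$
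Note that $\nu\wedge\nu=\nu\wedge\Xi=0$.

For $p=2$ put $G=0$. For $p=1$ put
$$G=\nu\wedge e_{n-1}'(M(g,Q))\big(\operatorname{av}\dot f\dot f^*\big), \tag{7}$$
and **assume that $G$ is independent of $g$**.

**Lemma 2.** *For every $J$ there are $v(x,\varepsilon)$ and $\varphi(x,\theta,\varepsilon)$, polynomial in $\varepsilon$, such that for $g=he^{-\varepsilon vA}$,*
$$c_n(H)+dd^c(\varepsilon vT^\sharp)-c_n(h)-dd^cG=O(\varepsilon^J). \tag{8}$$
*If $p=2$, then $\varphi=O(\varepsilon)$.*

*Proof.* By (6), the only possible pole of $c_n(H)$ is $\varepsilon^{-1}\nu\wedge P'(R_g)(\ddot F)$, and this vanishes by (5). So $c_n(H)=\mathcal E(g,\varphi,\varepsilon)$, where $\mathcal E$ is a differential operator in $g$ and $\varphi$ that is smooth up to $\varepsilon=0$. We claim that, for all $g$ near $h$ and all $\varphi$,
$$\operatorname{av}\mathcal E(g,\varphi,0)=c_n(g)+dd^cG. \tag{9}$$
For $p=2$, formulas (5) and (6) give $\mathcal E(g,\varphi,0)=c_n(g)+\ddot\varphi\,\nu\wedge e_{n-1}(M)$, which proves the claim.

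For $p=1$, formula (1) shows that $c_n(H)-c_n(g)$ is $dd^c$ of
$$\int_0^1P'(R_{ge^{-tu}})(u)\,dt=\tfrac12\,\nu\wedge P''(R_g)(F,\ddot F)+O(\varepsilon).$$
The mean of the leading term is $-\frac12\nu\wedge\operatorname{av}P''(R_g)(\dot F,\dot F)$. By (2), this is $G$. Taking distributional limits as $\varepsilon\to0$ proves (9).

Now suppose that the left side of (8) is $\varepsilon^lE_l(x,\theta)+O(\varepsilon^{l+1})$. We remove $E_l$ in two steps.

*The mean.* If $l=0$, then $\operatorname{av}E_0=0$ by (9). Let $l\ge1$. The left side of (8) has integral zero for every $\varepsilon$, so $\int_X\operatorname{av}E_l=0$. By (9), (1) and (3), adding $\varepsilon^{l-1}v_1(x)$ to $v$ changes $\operatorname{av}E_l$ by $dd^c(v_1T)$. It leaves lower orders unchanged. By Lemma 1 and elliptic regularity, a smooth $v_1$ makes $\operatorname{av}E_l=0$.

*The oscillating part.* Now $E_l$ has mean zero, so it vanishes off $K$. Each $\theta$-derivative comes with a factor $\varepsilon^{-1}dz_1$ or $\varepsilon^{-1}d\bar z_1$, and each of these occurs at most once in a nonzero product. Thus $\varepsilon^2c_n(ge^{-u})$ is a differential operator in $u$ that is smooth up to $\varepsilon=0$. Its linearization at $u=0$, $\varepsilon=0$ is $\nu\wedge P'(R_g)(\ddot u)$.

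It follows that adding $\varepsilon^l\varphi_1$ to $\varphi$ changes $E_l$ by $\ddot\varphi_1\,\nu\wedge e_{n-1}(M)$ and leaves lower orders unchanged. Two integrations in $\theta$ give a periodic $\varphi_1$, vanishing off $K$, that removes $E_l$. When $p=2$, no correction is needed at $l=0$. ∎

**Lemma 3.** *Suppose that for each $J$ there are regular hyperplane bundles $Q_\varepsilon$, equal to $Q$ off $K$, such that $M(H,Q_\varepsilon)$ is regular and takes values in $\mathcal O$ at $\varepsilon=0$. Fix $j$. Then, for large $J$ and small $\varepsilon$, there are smooth $h'$ and $G'$ that satisfy the equation in (4), with $G'$ compactly supported in $N$. As $\varepsilon\to0$,*
$$\|h'-h\|_{C^j(B)}+\|G'\|_{C^j}+\|h'-h\|_{C^0(X)}+\|M(h',Q_\varepsilon)-M(H,Q_\varepsilon)\|_{C^0}\to0 .$$

*Proof.* Take a cutoff $\rho\in C_c^\infty(U)$ with values in $[0,1]$ and equal to $1$ near $K$. Let $\Pi_\varepsilon$ be the $H$-orthogonal projection onto $Q_\varepsilon^\perp$, and put $A_\varepsilon=\rho\Pi_\varepsilon+(1-\rho)A$. This is $H$-self-adjoint, since $H=he^{-\varepsilon vA}$ off $K$. Consider the equation
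$$c_n(He^{-wA_\varepsilon})+dd^c\big((\varepsilon v+w)T^\sharp\big)-c_n(h)-dd^cG=0$$
for a real function $w$. Its left side has integral zero. Its linearization at $w=0$ is $dd^c(wT_\varepsilon)$, where
$$T_\varepsilon=\rho\,e_{n-1}(M(H,Q_\varepsilon))+(1-\rho)P'(R_g)(A)+T^\sharp .$$
This form is regular and uniformly positive, so Lemma 1 applies.

The $C^m$ norms of $H$, $H^{-1}$ and $A_\varepsilon$ are at most $C_m\varepsilon^{-m}$. Hence the second derivative of the left side, on the unit ball of $C^{j+2,1/2}$, is bounded by a constant times a power of $\varepsilon^{-1}$. The exponent does not depend on $J$. The error at $w=0$ has $C^{j,1/2}$ norm at most $C\varepsilon^{J-j-1}$.

For large $J$, the contraction principle therefore gives a solution with $\|w\|_{C^{j+2,1/2}}\le C\varepsilon^{J-\mu'}$, where $\mu'$ is independent of $J$. Increasing $J$ if necessary, the resulting change of curvature tends to zero. So the equation is elliptic at $w$, and $w$ is smooth. Take $h'=He^{-wA_\varepsilon}$ and $G'=(\varepsilon v+w)T^\sharp$. ∎

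### 3.2 Changing the compressed curvature

We regard a triple $(h,Q,M)$ as a section of a finite-dimensional fibre bundle, and compare triples in $C^0$.

**Lemma 4.** *Let $M_1$ be a smooth section of $\Lambda^{1,1}_{\mathbb R}\otimes\operatorname{Herm}(Q)$.*

*(a) Let $(h,Q)$ be any pair, and suppose $M_1-M(h,Q)$ is compactly supported in an open set $V\subset X\setminus B$. Then there are pairs $(h',Q')$, equal to $(h,Q)$ off $V$, with $(h',Q',M(h',Q'))$ arbitrarily close to $(h,Q,M_1)$.*

*(b) Let $(h,Q)$ be admissible, and suppose $M(h,Q)$ is joined to $M_1$ by a homotopy in $\mathcal O$ that is constant near $\partial B$. Then the same approximation is achieved by admissible pairs satisfying (4) with $G=0$.*

*Proof.* First suppose $M_1=M+b\,\nu f_0f_0^*$, where $b\in C_c^\infty(U)$ is real and $f_0$ is a section of $Q$ over $U$. Choose $\rho\in C^\infty_c(U)$ equal to $1$ on $\operatorname{supp}b$. For a large constant $\Lambda$, take $p=2$ and
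$$f=-\Lambda\rho\, e^{i\theta}f_0,\qquad Q_\varepsilon=e^{u/2}\Big\{\xi+\frac b{2\Lambda}\langle\xi,e^{i\theta}f_0\rangle\,\mathbf e:\ \xi\in Q\Big\}.$$
In case (a), set $g=h$ and $c=\varphi=0$; formula (6) does not use (5). In case (b), use Lemma 2, and note that $|c|,|\ddot c|\le C\Lambda$.

Compress (6) at $\varepsilon=0$. The off-diagonal part of $\nu\ddot F$ contributes $b\nu f_0f_0^*$, and $R_g$ contributes $M$. All other contributions are at most $C/\Lambda$. Choose first $\Lambda$ large and then $\varepsilon$ small, applying Lemma 3 in case (b). Admissibility persists, because $\mathcal O$ is open and ellipticity is a $C^2$-open condition.

In general, the tensors $\nu f_0f_0^*$, for varying linear coordinates, span $\Lambda^{1,1}_{\mathbb R}\otimes\operatorname{Herm}(Q)$. So $M_1-M$ is a finite sum of terms of the above kind. In case (b), first subdivide the homotopy, so that the coefficients $b$ are small and every partial sum stays in $\mathcal O$. Add the terms one at a time, projecting each $f_0$ to the current hyperplane bundle. There are finitely many steps, and each has arbitrarily small $C^0$ error. ∎

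### 3.3 Adding a primitive form

**Proposition 5.** *Every primitive form $a^2\nu\wedge\omega^{n-2}$ can be added to every admissible pair.*

*Proof.* Let $K=\operatorname{supp}a$, and work in unitary frames of $Q$ over $U$. Define
$$\mathcal S_M:\operatorname{Herm}(q)\to\nu\wedge\Lambda^{n-2,n-2}_{\mathbb R},\qquad \mathcal S_M(C)=\nu\wedge e_{n-1}'(M)(C).$$

*Step 1: a model tensor.* We find $M_*\in\mathcal P$ such that:

1. $\mathcal S_{M_*}$ is surjective;
2. $\mathcal S_{M_*}(I)$ is a positive multiple of $\nu\wedge\omega^{n-2}$;
3. for $f\ne0$, the form $\mathcal S_{M_*}(ff^*)$ is semipositive, with kernel $\mathbb C\,dz_1$.

For $n=2$ we have $\mathcal S_M(C)=\nu\operatorname{tr}C$, and $M_*=\omega I$ works.

For $n\ge3$, let $\Gamma_{ab}=\frac i{2\pi}dz_{a+1}\wedge d\bar z_{b+1}$ for $a,b\le n-1$, and let the other entries of $\Gamma$ vanish. Put $M_*=\omega I+\kappa\Gamma$ with $\kappa>0$ small. Then
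$$e_{n-1}'(M_*)(C)=\tbinom{q-1}{n-2}\omega^{n-2}\operatorname{tr}C+\kappa\tbinom{q-2}{n-3}\omega^{n-3}\big(\operatorname{tr}\Gamma\operatorname{tr}C-\operatorname{tr}(\Gamma C)\big)+O(\kappa^2).$$
As $C$ ranges over the traceless matrices in the first $n-1$ indices, $\operatorname{tr}(\Gamma C)$ ranges over the trace-free real $(1,1)$-forms in $z_2,\dots,z_n$. On $\mathbb C^{n-1}$, multiplication by $\omega^{n-3}$ is an isomorphism $\Lambda^{1,1}\to\Lambda^{n-2,n-2}$. So, for small $\kappa$, the images of $I$ and of these matrices $C/\kappa$ span the target. This gives property 1. Property 2 follows from $U(n-1)$-invariance. Property 3 holds at $\kappa=0$ and is an open condition on covectors modulo $dz_1$.

Consequently, for $M$ near $M_*$, property 3 still holds. Moreover, there is a positive definite matrix $C(M)$, smooth in $M$, with $\mathcal S_M(C(M))=\nu\wedge\omega^{n-2}$.

*Step 2: reaching the model.* By admissibility and the convexity of $\mathcal P$, the section $M$ is homotopic to $M_*$ in $\mathcal O$ over $U$. Cut off the homotopy parameter and apply Lemma 4(b). We may then assume that $M$ is close to $M_*$ near $K$.

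*Step 3: the oscillation.* Take $p=1$ and
$$f=a\,C(M(g,Q))^{1/2}\,\big(e^{i\theta},\tfrac12e^{2i\theta},\dots,\tfrac1qe^{iq\theta}\big)^{\mathsf T}.$$
Then $\operatorname{av}\dot f\dot f^*=a^2C(M(g,Q))$. So (7) equals $a^2\nu\wedge\omega^{n-2}$ for every $g$ near $h$, and Lemma 2 applies. Put
$$Q_\varepsilon=e^{u/2}\big\{\xi+\tfrac12\varepsilon\Lambda\langle\xi,\ddot f\rangle\,\mathbf e:\ \xi\in Q\big\}.$$
The $Q$-block of $F$ is zero. Hence, by (6), $M(H,Q_\varepsilon)$ is regular. Its value at $\varepsilon=0$ is $M^{1,\Lambda}$, where
$$M^{t,\Lambda}=M+t\,\Xi_Q+\Lambda\,\nu\ddot f\ddot f^*$$
and $\Xi_Q$ is the compression of $\Xi$ to $Q$. Since $\nu\wedge\nu=\nu\wedge\Xi=0$,
$$e_{n-1}(M^{t,\Lambda})=e_{n-1}(M+t\Xi_Q)+\Lambda\,\mathcal S_M(\ddot f\ddot f^*).$$

The last term is semipositive. Where $a>0$ we have $\ddot f\neq0$, so its kernel is $\mathbb C\,dz_1$. On that line the first term agrees with $e_{n-1}(M)>0$. Where $a=0$ we also have $da=0$, so $\Xi=0$ and the first term is positive.

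By (F1), we can fix $\Lambda$ so that $M^{t,\Lambda}\in\mathcal O$ for all $x$, $\theta$ and $t\in[0,1]$. Decreasing first $t$ and then $\Lambda$ to zero joins $M^{1,\Lambda}$ to $M$ within $\mathcal O$. Lemma 3 now gives an admissible pair satisfying (4). ∎

## 4. A model near the zeros of a section

If $r=n$, a hyperplane subbundle of $E$ may exist only outside finitely many points. Near those points we use the following model. Let $\sigma(z)$ be either $z$ or $(\bar z_1,z_2,\dots,z_n)$, and let $\sigma^\perp\subset\mathbb C^n$ be its Euclidean orthogonal complement.

**Proposition 6.** *For every $L>1$ there is a metric $h_*$ on the trivial bundle of rank $n$ over $\{|z|\le5L\}$ with the following properties.*

*(a) $c_n(h_*)=0$, and $M(h_*,\sigma^\perp)\in\mathcal P$ for $1\le|z|\le5L$.*

*(b) If $n\ge3$, then $h_*$ is elliptic everywhere.*

*(c) Suppose $n=2$. Let $h$ be a metric over $\{|z|\le1\}$, and let $G$ be a real $(1,1)$-form compactly supported in $\{|z|<1\}$. If $(h,G)$ is close enough to $(h_*,0)$ in $C^\infty$, then $c_2(h)+dd^cG=c_2(\tilde h)$ for a smooth metric $\tilde h$ that agrees with $h$ to infinite order on $\{|z|=1\}$.*

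*Proof.* **Construction.** Use coordinates $y=(y',y_n)$, and let $\omega'=dd^c|y'|^2$. Put
$$W=\tfrac1n|\sigma|^2I-\sigma\sigma^*.$$
Choose a traceless Hermitian matrix $U_4(y)$ of homogeneous quartic polynomials with $\partial_n\partial_{\bar n}U_4=W$. Define $W_*$, $U_2$ and an integer $m$ as follows.

* For $n\ge3$, let $W_*$ be a constant traceless Hermitian matrix with distinct eigenvalues and operator norm less than $1/n$. Put $U_2=|y_n|^2W_*$ and $m=4$.
* For $n=2$, put $W_*=0$, $U_2=\begin{pmatrix}0&y_1\bar y_2\\ \bar y_1y_2&0\end{pmatrix}$ and $m=3$.

For a real parameter $\kappa$ and a real function $\phi$, consider the metric
$$\exp\big(-(|y'|^2+\phi)I-U_4-\kappa U_2\big).$$
Its normalized curvature is $(\omega'+dd^c\phi)I+R_0$, where $R_0$ is traceless and independent of $\phi$. The equation $c_n=0$ reads
$$(\omega'+dd^c\phi)^n+\sum_{j\ge2}(\omega'+dd^c\phi)^{n-j}e_j(R_0)=0. \tag{10}$$
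It holds when $y$, $\kappa$ and the Hessian of $\phi$ vanish. Near there it can be solved analytically for $\partial^2\phi/\partial(\operatorname{Re}y_n)^2$. The Cauchy–Kovalevskaya theorem gives an analytic solution $\phi(y,\kappa)$ near the origin. It has zero Cauchy data on $\{\operatorname{Re}y_n=0\}$ and zero Hessian at the origin.

Give $y$ weight $2$ and $\kappa$ weight $m$. The coefficients of the sum in (10) have weight at least $6$. If the lowest-weight part $\phi_0$ of $\phi$ had weight less than $10$, then (10) would give $\partial_n\partial_{\bar n}\phi_0=0$. The Cauchy data would then force $\phi_0=0$. So the coefficients of $dd^c\phi$ have weight at least $6$.

Substitute $y=\varepsilon^2z$ and $\kappa=\varepsilon^m$, and call the resulting metric $h_*$. From now on all forms and polynomials are written in $z$. In the orthonormal frame $h_*^{-1/2}$,
$$R:=\varepsilon^{-4}R_{h_*}=\omega'I+dd^c(\varepsilon^4U_4+\varepsilon^mU_2)+O(\varepsilon^6) \tag{11}$$
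in $C^\infty(\{|z|\le5L\})$. We show that every sufficiently small $\varepsilon$ works.

**(a)** The cone $\mathcal P$ is invariant under the substitution $dz_n\mapsto\varepsilon^{-2}dz_n$. After this substitution, (11) converges to
$$\omega'I+dd^c|z_n|^2\otimes(W+W_*).$$
On $\sigma^\perp$ the matrix $W$ is $|z|^2/n$ times the identity. So the compression of the limit lies in $\mathcal P$ when $|z|\ge1$.

**(b)** The matrix $W_1=W+W_*$ never vanishes, because $W$ has a repeated eigenvalue when $n\ge3$. By (11),
$$P'(R)(\Lambda I-\varepsilon^{-4}W_1)\longrightarrow n\Lambda\,\omega'^{\,n-1}+\omega'^{\,n-2}\wedge\operatorname{tr}\big(W_1\,dd^c(U_4+U_2)\big).$$
The kernel of $\omega'^{\,n-1}$ is spanned by $dz_1,\dots,dz_{n-1}$. On this kernel the second term agrees with $\operatorname{tr}(W_1^2)\,\omega'^{\,n-2}\wedge dd^c|z_n|^2$, which is positive there. Apply (F1).

**(c)** We first find a differential left inverse for the operator $\alpha\mapsto(R\wedge\alpha,d\alpha)$ on $(1,1)$-forms. Write $\equiv$ for equality modulo linear differential operators applied to $(R\wedge\alpha,d\alpha)$. Put $f=\alpha_{1\bar1}$.

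By (11), the trace and the two off-diagonal entries of $R\wedge\alpha$ can be solved for the other three coefficients of $\alpha$. This gives
$$\alpha\equiv f\alpha_0,\qquad \alpha_0=dd^c|z_1|^2+O(\varepsilon).$$
The difference of the diagonal entries then gives $\mu f\equiv0$, where $\mu=|z_2|^2-|z_1|^2+O(\varepsilon)$. The component $\partial_2\alpha_{1\bar1}-\partial_1\alpha_{2\bar1}$ of $d\alpha$ gives $(Y+c)f\equiv0$, where $Y=\partial_2+O(\varepsilon)$ is a vector field and $c$ is a function. Likewise $(\bar Y+\bar c)f\equiv0$.

Taking commutators, we obtain $(Y\mu)f\equiv0$ and then $(\bar YY\mu)f\equiv0$. Since $\bar YY\mu=1+O(\varepsilon)$, it follows that $f\equiv0$ and hence $\alpha\equiv0$. This is the required left inverse. Once $\varepsilon$ is fixed, the same formulas work for all metrics near $h_*$, with coefficients that depend smoothly on a finite jet of the metric.

Let $\mathsf q(a,b)=\operatorname{tr}a\operatorname{tr}b-\operatorname{tr}(ab)$. This form is nondegenerate, and $P'(R)(w)=\mathsf q(R,w)$. By transposition, the operator
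$$(w,b)\longmapsto \mathsf q(R_h,w)+\partial b+\bar\partial\bar b \tag{12}$$
has a differential right inverse for $h$ near $h_*$. Here $w$ is self-adjoint and $b$ is a $(0,1)$-form.

Put $\mathcal B(h,u)=\int_0^1\mathsf q(R_{he^{-tu}},u)\,dt$. By (1), $c_2(he^{-u})=c_2(h)+dd^c\mathcal B(h,u)$. For a two-parameter family of metrics, with $v=-h^{-1}\partial_th$ and $w=-h^{-1}\partial_\tau h$, one has the standard identity (cf. [Do])
$$\partial_\tau \mathsf q(R_h,v)-\partial_t\mathsf q(R_h,w)=\tfrac i{2\pi}\big(\partial\, \mathsf q(v,\bar\partial w)+\bar\partial\, \mathsf q(\nabla'v,w)\big).$$
Integrating in $t$ shows that the derivative of $\mathcal B$ in a direction $\delta u$ has the form (12), taken at the metric $he^{-u}$. In that expression $\delta u\mapsto w$ is a pointwise isomorphism, and $b$ is a linear differential operator in $\delta u$.

Consequently the derivative of the map
$$(h,u,b)\longmapsto\big(h,\ \mathcal B(h,u)+\partial b+\bar\partial\bar b\big)$$
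has a family of differential right inverses near $(h_*,0,0)$. Here $u$ is written in the frame $h^{-1/2}$. We require $u$, $b$ and the second component of the target to vanish to infinite order on the unit sphere.

These are tame Fréchet spaces, and nonlinear differential operators are smooth tame maps [H, II.1–II.2]. A smooth tame map whose derivative has a smooth tame family of right inverses is locally surjective [H, Theorem III.1.1.3]. So $(h,G)$ is in the image, and $\tilde h=he^{-u}$ proves (c). ∎

## 5. Proof of Theorem A

Necessity follows from Stokes' theorem. Let $\eta$ have the correct integral.

**Step 1: coordinates.** Choose a smooth section $\sigma$ of $E$ transverse to zero. It has finitely many zeros, and none if $r>n$. In the latter case, everything said below about zeros is vacuous. Let $\Omega_0$ be a form as in (F3).

At each zero choose centred holomorphic coordinates $x$ with $\Omega_0(0)=\omega^{n-1}$, where $\omega=dd^c|x|^2$. By (F2), $\Omega_0-\omega^{n-1}=\partial b+\bar\partial\bar b$ locally. Subtracting the affine Taylor part of $b$, we may assume $b=O(|x|^2)$. Cut off $b$ at a small radius and subtract the resulting form $\partial b+\bar\partial\bar b$ from $\Omega_0$. This change is small in $C^0$. So we may assume that $\Omega_0=\omega^{n-1}$ near each zero.

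Choose a holomorphic frame near each zero. Since $GL_{2n}(\mathbb R)$ has two components, we can deform $\sigma$, without creating zeros, so that near each zero it is one of the two maps of Section 4. Let $Q$ be the orthogonal complement of $\sigma$ for a metric that is Euclidean in these frames.

Fix two orthonormal bases of $\mathbb C^n$ with no common axis. Choose $L>1$ so that every $z$ with $|z|\ge L$ has, in one of these bases, two coordinates of modulus at least $5$. Fix the models of Proposition 6 for this $L$.

For small $\delta>0$ put $x=\delta z$. Let $B_t$ be the union of the balls $\{|z|\le t\}$, and set $B=B_1$. Take $N=\emptyset$ if $n\ge3$, and $N=\operatorname{int}B$ if $n=2$.

**Step 2: decomposition.** *For small $\delta$, every real top form $\gamma$ of integral zero that vanishes on $B_{4L}$ is $dd^c$ of a finite sum of primitive forms.*

We begin with an observation. Suppose that $\rho\ge0$ is smooth and supported in $X\setminus B$, and that $G>0$ on $\operatorname{supp}\rho$. Then $\rho^2G$ is a sum of primitive forms. Indeed, at any point of $\operatorname{supp}\rho$ we have $G=\omega^{n-1}$ in suitable coordinates. Write $\omega=\sum\nu_j$ as in (F4). The forms $\nu_j\wedge\omega^{n-2}$ are a basis, and $G$ has positive coefficients in this basis near the point. A partition of unity by squares finishes the argument.

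Next we modify $\Omega_0$. Let $s_1,\dots,s_{4n}$ be the real and imaginary parts of the coordinates of $x$ in the two fixed bases. Let $a:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-2,2]$ and to $1$ off $[-3,3]$. Define $\chi$ by $\chi''(t)=a(t/\delta)^2$ and $\chi(0)=\chi'(0)=0$, and put $\psi=\sum_j\chi(s_j)$. Then $\psi\to|x|^2$ in $C^1$ as $\delta\to0$, and
$$dd^c\psi\wedge\omega^{n-2}=\sum_ja(s_j/\delta)^2\,\tfrac i{2\pi}\partial s_j\wedge\bar\partial s_j\wedge\omega^{n-2}. \tag{13}$$
Each summand vanishes near $B$. By the choice of $L$, the sum is at least a fixed positive multiple of $\omega^{n-1}$ outside $B_L$.

Fix a cutoff $\rho_0$, independent of $\delta$, that equals $1$ near the zeros and is supported where $\Omega_0=\omega^{n-1}$. Put
$$\Omega=\Omega_0+dd^c\big(\rho_0(\psi-|x|^2)\big)\wedge\omega^{n-2}.$$
This form is $dd^c$-closed. For small $\delta$ it is positive outside $B_L$ and equals (13) on $B_{3L}$.

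By Lemma 1, $\gamma=dd^cG_1$ for some smooth real $G_1$. By (F2) and a cutoff, we may assume $G_1=0$ on $B_{3L}$. For large $\Lambda$, the form $G=G_1+\Lambda\Omega$ is positive outside $B_L$, and $dd^cG=\gamma$. Write $1=\rho_1^2+\rho_2^2$, with $\rho_1$ supported in $B_{3L}$ and $\rho_2$ supported off $B_{2L}$. Then $\rho_1^2G$ is a sum of primitive forms by (13) and a partition of unity. So is $\rho_2^2G$, by the observation. This proves the claim.

**Step 3: solving near the zeros.** On each ball $\{|z|\le5L\}$, choose $A$ and $T^\sharp$ as in (3) for the metric $h_*$. This is possible by Proposition 6(a) and (b). Consider the Dirichlet problem
$$c_n(h_*e^{-wA})+dd^c(wT^\sharp)=\eta,\qquad w=0\ \text{ on }\{|z|=5L\}.$$
In the coordinates $z$, the form $\eta$ tends to $0=c_n(h_*)$ in $C^\infty$ as $\delta\to0$. The linearization $w\mapsto dd^c(wT)$ has index zero, and its adjoint is injective by the maximum principle. The implicit function theorem and elliptic regularity therefore give solutions $w\to0$ in $C^\infty$. Put $G_0=wT^\sharp$.

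Fix a small $\delta$, and extend the metric $h_*e^{-wA}$ from a neighbourhood of $B_{4L}$ to $X$. Near $B_{4L}\setminus\operatorname{int}B$, its compressed curvature lies in $\mathcal P$. By convexity, it extends from there to a section $M_1$ of $\mathcal P$ over $X\setminus\operatorname{int}B$. Lemma 4(a), with $V=X\setminus B_{4L}$, now gives an admissible pair $(h,Q)$. The form
$$\gamma=\eta-c_n(h)-dd^cG_0$$
has integral zero and vanishes on $B_{4L}$.

**Step 4: conclusion.** Decompose $\gamma$ by Step 2, and add the primitive forms one at a time by Proposition 5. We obtain
$$c_n(h')+dd^cG'=\eta,$$
with $G'$ compactly supported in $N$. If $N=\emptyset$, the theorem is proved.

Otherwise $n=r=2$. Take $\delta$ small, and in each use of (4) take $j$ large and the tolerance small. Then on each ball of $B$ the pair $(h',G')$ lies in the neighbourhood of $(h_*,0)$ given by Proposition 6(c). Replacing $h'$ by $\tilde h$ on these balls gives a smooth metric on $X$ whose second Chern form is $\eta$. ∎

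## 6. Proof of Theorem B

### 6.1 The two obstructions

*Proof of (1).* Work in coordinates at a point. Let $G=\sum G_{IJ}\,dz_I\wedge d\bar z_J$ be real, with $|I|=|J|=k-1$ and $1\notin I\cup J$. The coefficient of $dz_1\wedge d\bar z_1\wedge dz_I\wedge d\bar z_J$ in $dd^cG$ is a nonzero constant times $\partial_1\partial_{\bar1}G_{IJ}$. So the $l$-jets of these coefficients of a representative can be prescribed freely, subject only to reality. This gives an open affine map from the space of tuples of representatives onto a real vector space of dimension
$$\binom{l+2n}{2n}\sum_{k\in D}\binom{n-1}{k-1}^2.$$

For Chern forms, these jets are rational functions of the $(l+2)$-jet of $h$, which has $r^2\binom{l+2+2n}{2n}$ real parameters. For large $l$ this number is the smaller of the two. The jets of Chern forms then lie in a semialgebraic set of positive codimension, and the preimage of that set is nowhere dense. ∎

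*Proof of (3).* We use the computation behind the convexity of Donaldson's functional [Do]. Let $h=e^{-u}$ be a metric on a trivial bundle. Apply (1) to the path $e^{-tu}$ and integrate by parts modulo $\operatorname{im}\bar\partial$. This gives
$$c_2(h)-\tfrac12c_1(h)^2=-\tfrac12\operatorname{tr}R_h^2=dd^cG,$$
where
$$G=\int_0^1\!\!\int_0^t\tfrac i{2\pi}\operatorname{tr}(Y_\tau\wedge Y_\tau^*)\,d\tau\,dt\ \ge0,\qquad Y_\tau=e^{\tau u/2}(\partial u)e^{-\tau u/2}.$$
Let $\omega_X$ be any positive $(1,1)$-form. If $c_1(h)=0$ and $c_2(h)=-dd^c\omega_X$, then $\omega_X+G$ is a pluriclosed metric. ∎

### 6.2 Degenerating along a smooth splitting

Put $\mathcal K=\{k-1:k\in D,\ k\ge2\}$. We may assume $\mathcal K\neq\emptyset$. Let $E=S\oplus Q$ be a smooth splitting, with summands of any rank, and let $h=h_S\oplus h_Q$. Let $\beta$ be the $\operatorname{Hom}(S,Q)$-component of $\bar\partial_E$. Define
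$$Z=\tfrac i{2\pi}\beta^*\wedge\beta,\qquad \Phi_m=\operatorname{tr}Z^m .$$
The real $(m,m)$-form $\Phi_m$ involves no derivatives of the metric. It is unchanged by conformal changes of $h$.

**Proposition 7.** *Suppose that $dd^c\Phi_m=0$ for all $m\in\mathcal K$. Suppose also that, at every point, the differential of $(\Phi_m)_{m\in\mathcal K}$ with respect to $(h_S,h_Q)$ maps onto $\bigoplus_{m\in\mathcal K}\Lambda^{m,m}_{\mathbb R}$. Then $E$ realizes $D$.*

*Proof.* Let $(\eta_k)$ be given. If $1\in D$, first make $c_1(h)=\eta_1$ by a conformal change. None of the later changes affects $c_1$.

Put $h_t=t^{-1}h_S\oplus h_Q$. Let $\gamma$ be the other off-diagonal component of $\bar\partial_E$, and let $\nabla_0$ be the block-diagonal part of the Chern connection of $h$. After a constant rescaling of $S$, the Chern connection of $h_t$ is
$$\nabla_0+t^{1/2}(\beta-\beta^*)+t^{-1/2}(\gamma-\gamma^*).$$
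So $R_{h_t}$ is a Laurent polynomial in $t^{1/2}$. Its leading term is block diagonal, with $S$-block $-tZ$. By (1), for $k\geq2$,
$$t\,\partial_t\operatorname{tr}R_{h_t}^k=k(-t)^{k-1}dd^c\Phi_{k-1}+\text{lower powers of }t .$$
Thus $\operatorname{tr}R_{h_t}^k$ has degree at most $k-1$ in $t$; this also holds for $k=1$. In Newton's formula for $c_k$, every product of two or more traces has degree at most $k-2$. Hence
$$c_k(h_t)=\frac{t^{k-1}}{k-1}\,dd^c\Phi_{k-1}+\text{lower powers of }t. \tag{14}$$

For block-diagonal, trace-free, self-adjoint $u$, define
$$\mathcal F(\tau,u)=\Big((k-1)\,\tau^{2k-2}\big(c_k((he^{-u})_{\tau^{-2}})-\eta_k\big)\Big)_{k-1\in\mathcal K}.$$
By (14), this is a second-order differential operator in $u$ that is polynomial in $\tau$. Its values are $dd^c$-exact, and $\mathcal F(0,u)=(dd^c\Phi_m(he^{-u}))_m$. In particular $\mathcal F(0,0)=0$.

Choose a smooth pointwise right inverse $\iota$ of the differential of $u\mapsto(\Phi_m(he^{-u}))_m$ at $u=0$. By conformal invariance, we can choose $\iota$ with trace-free values.

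We use the Kodaira–Spencer Laplacian [KS, S]. It is a real, self-adjoint, elliptic operator of order four, of the form $\Delta=dd^c(dd^c)^*+\Delta'$. The operator $\Delta'$ takes values in $\operatorname{im}\partial^*+\operatorname{im}\bar\partial^*$. The kernel $\mathcal H$ of $\Delta$ consists of the closed forms annihilated by $(dd^c)^*$. Consider the equation
$$\mathcal F\big(\tau,\iota((dd^c)^*w)\big)+\Delta'w=0 \tag{15}$$
for a tuple $w$ of real $(k,k)$-forms of class $C^{4,1/2}$ orthogonal to $\mathcal H$.

The left side of (15) is orthogonal to $\mathcal H$, and its derivative in $w$ at $(0,0)$ is $\Delta$. The implicit function theorem gives a small solution for small $\tau>0$. The equation is elliptic at this solution, so the solution is smooth. The two terms of (15) are orthogonal, so both vanish. Thus $\mathcal F=0$, which gives the required metric. ∎

*The case $D=\{1,2\}$, $r\ge2n+1$.* The non-injective linear maps $\mathbb C^{n+1}\to\mathbb C^r$ have real codimension $2(r-n)>2n$. By jet transversality, there is a smooth section $\sigma$ such that $(\sigma,\bar\partial\sigma):\mathbb C\oplus T^{0,1}X\to E$ is everywhere injective. Take $S=\mathbb C\sigma$ and any complement $Q$.

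Then $\beta:T^{0,1}X\to\operatorname{Hom}(S,Q)$ is injective, and $\Phi_1$ is the $(1,1)$-form of the metric pulled back by $\beta$. It depends linearly and surjectively on $h_Q$, and we can make it equal to a given pluriclosed metric. Proposition 7 applies.

### 6.3 A pointwise model

A *labelled forest* is a finite forest whose vertices are divided into $S$-vertices and $Q$-vertices. Each edge joins vertices of different types and is labelled by a $(0,1)$-covector. Take the vertices as orthonormal bases of $S$ and $Q$. The labels are then the entries of a matrix $\beta$, and so define forms $\Phi_m$. These forms add under disjoint union.

Since a forest has no cycles, multiplying the labels by arbitrary phases amounts to a diagonal unitary change of bases.

**Lemma 8.** *There is a forest, labelled by positive multiples of $d\bar z_1,\dots,d\bar z_n$, with the following properties.*

* *The differential of $(\Phi_m)_{m\in\mathcal K}$ with respect to $h_S$ is surjective.*
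* *$\Phi_m=0$ for all $m\in\mathcal K\setminus\{1\}$.*
* *It has at most $\sum_{m\in\mathcal K}(2mn^2+m+2)\binom nm$ vertices.*

*Proof.* **Surjectivity.** Replacing $h_S$ by $h_Se^{-u}$ replaces $Z$ by $e^uZ$. So the differential is $u\mapsto(m\operatorname{tr}(uZ^m))_m$. We may check its surjectivity after complexifying.

Let $a,b$ be $S$-vertices at distance $2m$. Then $(Z^j)_{ab}=0$ for $j<m$. Up to a nonzero constant, $(Z^m)_{ab}$ is the product of the labels along the path from $a$ to $b$, with the odd-numbered labels conjugated. By triangularity, it suffices to obtain in this way every monomial $dz_I\wedge d\bar z_J$ with $|I|=|J|=m\in\mathcal K$.

We split the monomials using an idea from arithmetic complexity [L]. Put $p=\lceil m/2\rceil$ and $l=\lfloor np/m\rfloor$, and arrange $1,\dots,n$ on a circle. Let $\mathcal A$ be the family of $p$-element sets contained in an arc of length $l$. Let $\mathcal A'$ be the family of $(m-p)$-element sets contained in an arc of length $n-l$. Then
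$$|\mathcal A||\mathcal A'|\le n^2\binom lp\binom{n-l}{m-p}\le n^2\binom nm .$$

Every $m$-element set $I$ is the disjoint union of a member of $\mathcal A$ and a member of $\mathcal A'$. To see this, rotate an arc of length $l$ around the circle. The number of points of $I$ in the arc changes by at most one at each step. Its mean is $lm/n\in(p-1,p]$. So it equals $p$ for some position of the arc.

Now form a tree with a central vertex and legs of $m$ edges, each ending at an $S$-vertex. Attach two legs for each pair $(A,A')\in\mathcal A\times\mathcal A'$. Counting from the free end of a leg, label its odd edges by the $d\bar z_j$ with $j\in A$, and its even edges by the $d\bar z_j$ with $j\in A'$. The path between the ends of legs of types $(A_1,A_1')$ and $(A_2,A_2')$ gives
$$\pm\, dz_{A_1}\wedge dz_{A_2'}\wedge d\bar z_{A_2}\wedge d\bar z_{A_1'}.$$
So all monomials occur. This tree has at most $2mn^2\binom nm+1$ vertices. Take the disjoint union of these trees over $m\in\mathcal K$.

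**Cancellation.** A closed walk in a forest crosses each edge equally often in both directions. Hence each $\Phi_m$ is a real combination of the forms $x_I=\prod_{j\in I}x_j$, where $x_j=dd^c|z_j|^2$.

For $m\ge2$, both signs of $x_I$ can be produced by trees with $m$ edges. Say $I=\{1,\dots,m\}$.

* The star with an $S$-vertex at its centre and labels $d\bar z_1,\dots,d\bar z_m$ has $\Phi_m=m!\,x_I$.
* Take the star with labels $d\bar z_1,\dots,d\bar z_{m-1}$, and attach an edge labelled $d\bar z_m$ to the end of its first edge. There are now two $S$-vertices $a,b$. We have $Z_{aa}=x_1+\dots+x_{m-1}$, $Z_{bb}=x_m$ and $Z_{ab}Z_{ba}=-x_1x_m$. Thus $\Phi_m=-m(m-2)!\,x_I$.

Both trees have $\Phi_j=0$ for $j>m$. Working downward in $m$, we cancel each coefficient of $\Phi_m$ by adjoining a rescaled copy of one of them. This uses at most $(m+1)\binom nm$ vertices in degree $m$, and it preserves surjectivity. ∎

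### 6.4 Globalizing the model

Let $\omega_X$ be a positive $(1,1)$-form, chosen pluriclosed if $1\in\mathcal K$. By (F4), each point has a coordinate neighbourhood with linear functions $\ell_1,\dots,\ell_{n^2}$ such that the forms $dd^c|\ell_j|^2$ are a basis in which all coefficients of $\omega_X$ exceed $1/2$.

Refine this cover to $2n+1$ finite families, each consisting of disjoint sets. For example, take the open stars of the vertices in the barycentric subdivision of a fine triangulation. Let $V_0,\dots,V_{2n}$ be the unions of these families. Choose $0\le\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i^2=1$.

For each $i$, take a copy of the forest of Lemma 8 in the coordinates of $V_i$, and multiply its labels by $\chi_i$. The disjoint union of these copies has $\Phi_m=0$ for $m\in\mathcal K\setminus\{1\}$. Its differential is surjective at every point of $X$.

If $1\in\mathcal K$, then for large $\Lambda$ we can write
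$$\Lambda\omega_X-\Phi_1=\sum_{i=0}^{2n}\sum_{j=1}^{n^2}a_{ij}^2\,dd^c|\ell_{ij}|^2,\qquad a_{ij}\in C^\infty_c(V_i).$$
Adjoin isolated edges labelled $a_{ij}\,d\bar\ell_{ij}$. Then $\Phi_1=\Lambda\omega_X$, and the higher $\Phi_m$ are unchanged.

Call the resulting matrix $\beta_0$. Its forms $\Phi^0_m$, $m\in\mathcal K$, are all $dd^c$-closed. Since $m\le n-1$, the number of vertices is at most
$$(2n+1)\cdot2n^3\sum_{m\in\mathcal K}\binom nm\ \le\ r-n .$$

As a smooth bundle, $E$ has a trivial summand of rank $r-n$. So we can identify the vertices with smooth orthonormal sections of $E$. Let $S_0$ be the span of the $S$-vertices, and let $Q=S_0^\perp$.

Each edge $e$ has a label $a_e\,d\bar\ell_e$, where $\ell_e$ is holomorphic near $\operatorname{supp}a_e$. Let $E_e\in\operatorname{Hom}(S_0,Q)$ be the corresponding matrix unit. Let $S$ be the graph of
$$\Psi_\lambda=\sum_ea_e\exp\big(i\lambda(\ell_e+\bar\ell_e)\big)E_e .$$
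Give $S$ the metric of $S_0$, multiply the metric of $Q$ by $\lambda^{-2}$, and declare $S$ and $Q$ orthogonal.

Since $\Psi_\lambda$ is bounded, the splitting $S\oplus Q$ has $\beta=\bar\partial\Psi_\lambda+O(1)$. In orthonormal frames for the new metric, $\beta$ is therefore within $O(\lambda^{-1})$ of $\beta_0$ with its labels multiplied by phases. At each point, a unitary change of frames removes these phases.

Hence $\Phi_m\to\Phi_m^0$ uniformly as $\lambda\to\infty$. The pointwise maps $u\mapsto(\Phi_m(h_Se^{-u},h_Q))_{m\in\mathcal K}$ have uniformly surjective differentials at $0$, and uniformly bounded second derivatives near $0$. Apply the inverse function theorem at each point, on the orthogonal complement of the kernel of the differential. For large $\lambda$ this gives a unique small $u$ with $\Phi_m=\Phi_m^0$ for all $m\in\mathcal K$. This $u$ depends smoothly on the point, and the differential at $u$ is still surjective.

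Proposition 7 now applies and proves Theorem B(2). ∎
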